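\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}

\title[Low-rank Matrices with Errors of Unknown Variances]{Self-scaled Nuclear Norm Penalized Estimator for Approximately Low-rank Matrices with Unknown Row and Column Heteroskedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the estimation of an approximately low-rank matrix when the variances of the errors are unknown and can differ by arbitrary factors across rows and across columns. We extend the square-root nuclear norm penalized estimator so that it carries one scale per row and one per column. It is computed with a polynomial number of singular value decompositions. For every signal, it satisfies, up to a constant, the oracle inequality available when the variances are known. The loss measures each entry in units of its own standard deviation and is capped at one, and we prove that the cap cannot be removed. For incoherent signals no cap is needed, the scales are estimated uniformly, and a second-stage shrinkage estimator is asymptotically equivalent to its infeasible version.
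\end{abstract}

\section{Introduction}
The units of a large panel are seldom measured with the same precision, and neither are its periods. We consider the model
\begin{equation}\label{model}
Y_{it}=\Gamma_{it}+E_{it},\qquad \mathbb{E}[E_{it}]=0,\qquad \mathbb{E}[E_{it}^2]=s_{it}^2>0,
\end{equation}
where $i\in\{1,\dots,N\}$ and $t\in\{1,\dots,T\}$. Only $Y$ is observed, and the matrix $\Gamma$ has, at least approximately, a small rank $r$. The leading case is $s_{it}=a_ib_t$ for arbitrary positive numbers $a_i$ and $b_t$. A researcher who knows them can divide $Y_{it}$ by $a_ib_t$, soft-threshold the singular values, and multiply back. The resulting error $\sum_{i,t}(\widehat\Gamma_{it}-\Gamma_{it})^2/s_{it}^2$ is at most of order $r(N+T)$ whatever the signal and the scales (see \cite{KLT}), and this order is minimax.

The question is whether a tractable procedure can do as well without knowing the scales. It is circular in nature. The variance of a row is visible only after the signal has been removed, and a weak component of the signal is visible only after the rows have been standardized. Maximum likelihood does not apply, because fitting one row exactly makes the Gaussian likelihood infinite.

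The question is settled when there is one unknown variance (see \cite{GD,KG}). To our knowledge it is open with $N+T$ unknown scales, and also with row scales only. The gains from weighting are studied in \cite{HYFB,LR,ZM}, essentially for known variances. In \cite{BL} the variances are estimated, but they are confined to a fixed compact subset of $(0,\infty)$, and the factors are strong and finitely many. The algorithms in \cite{HGBF,OW} alternate between signal and variances and come with no risk bound. The methods in \cite{ZCW,ZC} accommodate unknown variances without reweighting. They require incoherence, and their bounds deteriorate with the largest variance. In \cite{LZK}, rows and columns are rescaled using a known relation between mean and variance. The closest work is the Dyson equalizer of \cite{LK}, which reads the scales off the diagonal of a resolvent of the data. Its guarantees are for variances of a common order and signals with delocalized singular vectors, and the variance matrix must have rank one or satisfy a further structural condition.

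Our starting point is the square-root nuclear norm penalized estimator of Beyhum and Gautier \cite{BG}, which builds on \cite{BCW,KG,SZ}. They observe that it is a matrix Lasso whose penalty is proportional to the root mean square of its own residuals, and they compute it by alternating between soft-thresholding and updating this scale. We impose the same self-consistency in every row and in every column. Several concomitant scales have been used in sparse regression (see \cite{MFGS}). Our updates also resemble Sinkhorn's algorithm \cite{Sink} and the iterations for Tyler's estimator \cite{Tyler}. The new ingredient is a maximum principle. It shows that, although the signal is arbitrary, no self-consistent solution can underestimate any scale by more than a small fraction.

The results are as follows. First, the oracle inequality for known variances holds, up to a constant, for every $\Gamma$, once the loss in each entry is capped at one. There is no condition on the singular values or singular vectors of $\Gamma$, and none on the ratios between scales. The variance matrix need not have rank one. Second, the cap is unavoidable: without it, the only estimator with bounded risk over matrices of rank one is $Y$ itself. Third, if $\Gamma$ is incoherent, with a rank which can be proportional to $\min(N,T)$, the cap is not needed and all scales are recovered within a factor $1\pm\varepsilon$. Singular value shrinkage then behaves as if the scales were known. The constants are not optimized. In particular, we do not obtain a sharp rate for the scales, and in the setting of \cite{LK} the rate proved there is faster than what our argument gives.

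\section{Preliminaries}
We set $n=N+T$ and $m=\min(N,T)$, so $m/2\le NT/n\le m$. The set of real $N\times T$ matrices is $\mathcal{M}_{NT}$. For $G\in\mathcal{M}_{NT}$, $G_{i\cdot}\in\mathbb{R}^T$ and $G_{\cdot t}\in\mathbb{R}^N$ are its rows and columns and $\sigma_1(G)\ge\dots\ge\sigma_m(G)$ its singular values. Its Frobenius, nuclear, and operator norms are $|G|_2$, $|G|_*$, and $|G|_{\op}$. The Euclidean norm of a vector is also written $|\cdot|_2$, and the canonical basis vectors are $e_i$. The orthogonal projectors onto the column space and the row space of $G$ are $P_c(G)$ and $P_r(G)$. If $\eta(0)=0$, $\eta(G)$ is obtained by applying $\eta$ to the singular values of $G$.

By Sinkhorn's theorem \cite{Sink}, there exist positive numbers $a_i$ and $b_t$, with unique products $a_ib_t$, such that $S_{it}=s_{it}^2/(a_ib_t)^2$ satisfies
\begin{equation}\label{sink}
\frac1T\sum_{t=1}^TS_{it}=1\ \text{ for all } i,\qquad \frac1N\sum_{i=1}^NS_{it}=1\ \text{ for all } t.
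\end{equation}
We call them the scales. In the leading case, $S_{it}=1$. We write $A=\diag(a_i)$, $B=\diag(b_t)$, $G^\circ=A^{-1}GB^{-1}$, and $Z=E^\circ$. The matrix $\Gamma$ is nonrandom. If it is random and independent of $E$, the results apply conditionally on it.

\section{First-stage estimator}
Fix $\tau\in(0,1/2]$ and set $\lambda=\sqrt{n/\tau}$. Given positive diagonal matrices $\widehat A=\diag(\widehat a_i)$ and $\widehat B=\diag(\widehat b_t)$, define
\begin{equation}\label{est}
\widehat\Gamma=\underset{G\in\mathcal{M}_{NT}}{\mathrm{argmin}}\ \left|\widehat A^{-1}(Y-G)\widehat B^{-1}\right|_2^2+2\lambda\left|\widehat A^{-1}G\widehat B^{-1}\right|_*.
\end{equation}
The standardized data and residuals are $\widetilde Y=\widehat A^{-1}Y\widehat B^{-1}$ and $R=\widehat A^{-1}(Y-\widehat\Gamma)\widehat B^{-1}$. We say that $(\widehat A,\widehat B)$ is \emph{balanced} if, for all $i$ and $t$,
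\begin{equation}\label{bal}
\left|\frac{|R_{i\cdot}|_2^2}{T}-1\right|\le\tau,\qquad \left|\frac{|R_{\cdot t}|_2^2}{N}-1\right|\le\tau.
\end{equation}
The estimator is \eqref{est} at a balanced pair. Our results hold for all such pairs, so uniqueness plays no role. If $\widehat a_i\widehat b_t$ is forced to be constant and \eqref{bal} is replaced by $|R|_2^2=NT$, we recover the first-order conditions of the estimator in \cite{BG} without regressors.

\subsection{First-order conditions and consequences}
The solution of \eqref{est} is given by soft-thresholding. If $\widetilde Y=\sum_j\sigma_j\xi_j\zeta_j^\top$ is a singular value decomposition (henceforth SVD), then
\begin{equation}\label{clip}
R=\sum_j\min(\sigma_j,\lambda)\,\xi_j\zeta_j^\top,\qquad |R|_{\op}\le\lambda.
\end{equation}
The next proposition is deterministic. It also holds with rows and columns exchanged.

\begin{proposition}\label{foc}
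Let $\widetilde Y=G+G'$ be any decomposition and $k=\rank(G)$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item There is a symmetric matrix $H$ such that $R=\widetilde Y-H\widetilde Y$ and $|He_i|_2\le|R_{i\cdot}|_2/\lambda$ for all $i$.
\item For every set $I$ of rows, $\sum_{i\in I}|R_{i\cdot}|_2^2\le k\lambda^2+\sum_{i\in I}|G'_{i\cdot}|_2^2$.
\item For all $i$, $|R_{i\cdot}|_2\le|G'_{i\cdot}|_2+(\lambda+|G'|_{\op})|P_c(G)e_i|_2$.
\item If $|G'|_{\op}\le\lambda$, then $\rank(\widehat\Gamma)\le k$ and $|\widetilde Y-R-G|_2^2\le8k\lambda^2$.
\end{enumerate}
\end{proposition}

Part (i) says that, at a balanced pair, each fitted row is a combination of the rows of the data with small coefficients. This prevents the collapse of a scale to zero, which is what happens with maximum likelihood.

\subsection{Computational aspect}
Start from $\widehat a_i=|Y|_2/\sqrt{NT}$ and $\widehat b_t=1$, and repeat the following steps.
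\begin{enumerate}[\textup{(}1\textup{)}]
\item Compute $R$ from \eqref{clip}.
\item If some row violates \eqref{bal}, multiply every $\widehat a_i$ by $|R_{i\cdot}|_2/\sqrt T$ and go to (1).
\item Otherwise, if some column violates \eqref{bal}, multiply every $\widehat b_t$ by $|R_{\cdot t}|_2/\sqrt N$ and go to (1).
\item Otherwise, stop.
\end{enumerate}
If $N\ge T$, let $Y_1,\dots,Y_N$ be the square matrices formed by $T$ cyclically consecutive rows of $Y$, and let $\underline\sigma=\min_l\sigma_m(Y_l)$. If $N<T$, use $Y^\top$ in this definition.

\begin{proposition}\label{algo}
If $\underline\sigma>0$, the algorithm stops at a balanced pair after at most $6n\tau^{-2}\log\left(|Y|_{\op}/\underline\sigma\right)$ updates. If the errors are independent and have no atoms, $\underline\sigma>0$ almost surely. If, in addition, the densities of the $E_{it}/s_{it}$ are bounded by $\kappa$, then $\underline\sigma\ge\min_{i,t}s_{it}/(2\kappa n^5)$ with probability at least $1-1/n$.
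\end{proposition}

Each update costs one SVD. The magnitudes of the signal and of the scales enter the count only through a logarithm. For discrete errors, the results below still apply to every balanced pair, but we only guarantee that one is found when $\underline\sigma>0$.

\section{Results}
\subsection{Restriction on the distribution of $E$}
\begin{assumption}\label{A}
The errors are independent and, for some $\kappa\ge1$,
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\mathbb{E}[\exp(xE_{it}/s_{it})]\le\exp(\kappa^2x^2/2)$ for all $x\in\mathbb{R}$ and all $i,t$,
\item $s_{it}s_{i't'}\le\kappa\, s_{it'}s_{i't}$ for all $i,i',t,t'$.
\end{enumerate}
\end{assumption}
Condition (ii) is unaffected when rows and columns are multiplied by positive numbers, so it does not restrict the scales. It holds with $\kappa=1$ in the leading case. It implies $\kappa^{-2}S_{it'}S_{i't}\le S_{it}S_{i't'}\le\kappa^2S_{it'}S_{i't}$. Averaging over $(i',t')$ and using \eqref{sink}, we get
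\begin{equation}\label{Sb}
\kappa^{-2}\le S_{it}\le\kappa^2.
\end{equation}

\subsection{Error bound on the estimation of the scales}
We measure the complexity of the signal by
$$\Phi=\sum_{j=1}^m\min\left(\sigma_j(\Gamma^\circ)^2,n\right)=\min_{G\in\mathcal{M}_{NT}}\left\{n\,\rank(G)+|\Gamma^\circ-G|_2^2\right\}.$$
Up to a constant, this is the bound that \cite{KLT} gives for known scales. Its coherence is measured by
$$\mu=\max\left(\frac nT\max_i|P_c(\Gamma^\circ)e_i|_2^2,\ \frac nN\max_t|P_r(\Gamma^\circ)e_t|_2^2\right).$$
With $r=\rank(\Gamma)$, we have $\Phi\le rn\le\mu NT$. If $\Gamma^\circ$ is $\mu_0$-incoherent in the sense of matrix completion, that is, the two maxima over $i$ and $t$ are at most $\mu_0r/N$ and $\mu_0r/T$, then $\mu\le2\mu_0r/m$.

\begin{theorem}\label{scales}
Under Assumption \ref{A}, for all $\varepsilon\in(0,1/2]$, there exists $\tau_0(\kappa,\varepsilon)>0$ with the following property. Let $\tau\le\tau_0(\kappa,\varepsilon)$ and $\Phi\le\tau^3NT$. There is an event $\mathcal{E}$ of probability at least $1-Cne^{-cm}$, where $c,C>0$ depend only on $\kappa$ and $\tau$, on which every balanced pair satisfies the following.
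\begin{enumerate}[\textup{(}i\textup{)}]
\item For all $i$ and $t$, $a_ib_t\le(1+\varepsilon)\,\widehat a_i\widehat b_t$.
\item There are a set $\mathcal{I}$ of rows and a set $\mathcal{J}$ of columns, with $T|\mathcal{I}|+N|\mathcal{J}|\le32\Phi/\tau^2$, such that $a_ib_t\ge(1-\varepsilon)\,\widehat a_i\widehat b_t$ for all $i\notin\mathcal{I}$ and $t\notin\mathcal{J}$.
\item If $\mu\le\tau^3$, we can take $\mathcal{I}=\mathcal{J}=\emptyset$.
\end{enumerate}
\end{theorem}

The two directions are not symmetric. A scale is overestimated when the signal in a row cannot be told apart from noise, and (ii) says that this is rare. An underestimated scale would amplify the noise in its row and create a spurious factor, and (i) says that this does not happen. If $m/\log n\to\infty$, $\mu\to0$, and $\tau\to0$ slowly enough, then $\max_{i,t}|\widehat a_i\widehat b_t/(a_ib_t)-1|\to0$ in probability.

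\subsection{Error bound on the estimation of $\Gamma$}
\begin{theorem}\label{oracle}
Under Assumption \ref{A}, let $\tau\le\tau_0(\kappa,1/2)$. For every $\Gamma\in\mathcal{M}_{NT}$, with probability at least $1-Cne^{-cm}$, every balanced pair satisfies
\begin{equation}\label{main}
\sum_{i,t}\min\left(\frac{(\widehat\Gamma_{it}-\Gamma_{it})^2}{s_{it}^2},1\right)\le\frac{\Phi}{\tau^3}.
\end{equation}
If $\Phi\le\tau^3NT$, then, on the same event, $\rank(\widehat\Gamma)\le\rank(\Gamma)$ and
\begin{equation}\label{main2}
\sum_{i\notin\mathcal{I},\ t\notin\mathcal{J}}\frac{(\widehat\Gamma_{it}-\Gamma_{it})^2}{s_{it}^2}\le\frac{64\kappa^2}{\tau}\,\Phi.
\end{equation}
If $\mu\le\tau^3$, the sum in \eqref{main2} can be taken over all entries.
\end{theorem}

The tuning parameter $\tau$ depends only on an upper bound on $\kappa$. For Gaussian errors with $s_{it}=a_ib_t$ it is a numerical constant. The right-hand side of \eqref{main} is then of order at most $r(N+T)$, and it is smaller when some factors are weak. The next proposition shows that neither this order nor the loss can be improved.

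\begin{proposition}\label{lower}
Let the errors be independent and Gaussian.
\begin{enumerate}[\textup{(}i\textup{)}]
\item Suppose it is known that $s_{it}=1$, and let $r\le m$. For every estimator, there exists $\Gamma$ of rank at most $r$ for which the expectation of the left-hand side of \eqref{main} is at least $rn/13$.
\item Suppose that $\mathbb{E}\big[\sum_{i,t}(\widehat\Gamma_{it}-\Gamma_{it})^2/s_{it}^2\big]$ is bounded over all $\Gamma$ of rank at most one and all $s_{it}=a_i>0$. Then $\widehat\Gamma=Y$ almost everywhere, so this expectation equals $NT$.
\end{enumerate}
\end{proposition}

Part (ii) is a quantitative form of a classical fact in factor analysis (see \cite{AR}): a factor which loads on a single variable cannot be distinguished from the error of that variable.

\subsection{Second-stage estimator of $\Gamma$}
The first stage uses a large penalty. Once the scales are estimated, a sharp threshold can be used.

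\begin{corollary}\label{sv}
On the event $\mathcal{E}$ of Theorem \ref{scales}, $\sigma_j(\widetilde Y)\le(1+\varepsilon)\sigma_j(Y^\circ)$ for all $j$. In particular, at most $\rank(\Gamma)$ singular values of $\widetilde Y$ exceed $(1+\varepsilon)|Z|_{\op}$. If $\mu\le\tau^3$, we also have $\sigma_j(\widetilde Y)\ge(1-\varepsilon)\sigma_j(Y^\circ)$ for all $j$.
\end{corollary}

For Gaussian errors, \eqref{sink}, \eqref{Sb}, Theorem 3.1 in \cite{BvH}, and Gaussian concentration give $|Z|_{\op}\le(1+o_P(1))(\sqrt N+\sqrt T)$. Hence the threshold of the homoskedastic model, inflated by a factor arbitrarily close to one, does not overestimate the rank.

For a shrinkage function $\eta$, define the feasible and infeasible estimators
$$\widehat\Gamma_\eta=\widehat A\,\eta(\widetilde Y)\widehat B,\qquad \overline\Gamma_\eta=A\,\eta(Y^\circ)B.$$

\begin{theorem}\label{second}
Under the assumptions of Theorem \ref{scales}, let $\mu\le\tau^3$ and $r=\rank(\Gamma)$. Let $\eta$ be continuously differentiable on $[0,\infty)$, equal to zero on $[0,\theta]$ for some $\theta>0$, and such that $|x\eta'(x)-\eta(x)|\le L\sqrt n$ for all $x$. On $\mathcal{E}\cap\{(1+\varepsilon)|Z|_{\op}\le\theta\}$, we have
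$$\left|A^{-1}\left(\widehat\Gamma_\eta-\overline\Gamma_\eta\right)B^{-1}\right|_2\le80L\varepsilon\sqrt{rn}.$$
\end{theorem}

The minimax error in this norm is of order $\sqrt{rn}$ and $\varepsilon$ is arbitrary. Thus, for incoherent signals, not knowing the scales has no first-order cost. The theorem applies to smoothed versions of soft-thresholding, of hard-thresholding, and of the optimal shrinkers in \cite{GD}. The bound does not depend on the size of the singular values of $\Gamma$.

\section*{Appendix}

\subsubsection*{Proof of Proposition \ref{foc}}
For (i), take $H=\sum_{j:\,\sigma_j>\lambda}(1-\lambda/\sigma_j)\xi_j\xi_j^\top$. By \eqref{clip}, $R=\widetilde Y-H\widetilde Y$ and $\lambda^2H^2\preceq RR^\top$. Comparing the diagonal entries gives the bound.

We also have $R=\widetilde YQ$, where $Q=\sum_{j:\,\sigma_j>0}\min(1,\lambda/\sigma_j)\zeta_j\zeta_j^\top$ satisfies $|Q|_{\op}\le1$. For (ii), use the subscript $I$ for the submatrix of rows in $I$, and let $P=P_c(G_I)$. Then
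$$|R_I|_2^2=|PR_I|_2^2+|(\mathrm{Id}-P)G'_IQ|_2^2\le k\lambda^2+|G'_I|_2^2.$$
For (iii), let $P=P_c(G)$ and apply the triangle inequality to
$$e_i^\top R=e_i^\top PR+e_i^\top G'Q-e_i^\top PG'Q.$$
For (iv), Weyl's inequality gives $\sigma_j(\widetilde Y)\le\lambda$ for $j>k$, so $\widetilde Y-R=\widehat A^{-1}\widehat\Gamma\widehat B^{-1}$ has rank at most $k$. Hence $\widetilde Y-R-G=G'-R$ has rank at most $2k$ and operator norm at most $2\lambda$.

\subsubsection*{Proof of Proposition \ref{algo}}
Let $f(x)=x$ for $0\le x\le\lambda^2$ and $f(x)=\lambda^2(1+\log(x/\lambda^2))$ for $x>\lambda^2$. This function is concave and differentiable, with $f(x)\le x$ and $xf'(x)=\min(x,\lambda^2)$. Define
$$F=\sum_{j=1}^mf\left(\sigma_j(\widetilde Y)^2\right)+T\sum_{i=1}^N\log\widehat a_i^2+N\sum_{t=1}^T\log\widehat b_t^2.$$

\emph{Each update decreases $F$.} Consider a row update and let $z_i=|R_{i\cdot}|_2^2/T$. It is positive because $\underline\sigma>0$ implies that no row or column of $Y$ vanishes. The update changes $\Xi=\widetilde Y^\top\widetilde Y$ into $\Xi'=\Xi+\sum_i(1/z_i-1)\widetilde Y_{i\cdot}\widetilde Y_{i\cdot}^\top$. The map $\Xi\mapsto\tr f(\Xi)$ is concave with gradient $f'(\Xi)$, and $\widetilde Yf'(\Xi)\widetilde Y^\top=RR^\top$. Therefore
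$$\tr f(\Xi')-\tr f(\Xi)\le\sum_i(1/z_i-1)Tz_i,$$
and $F$ decreases by at least $T\sum_i(z_i-1-\log z_i)$. Every term of this sum is nonnegative, and a term with $|z_i-1|>\tau$ is at least $\tau^2/3$. Column updates are symmetric. So each update decreases $F$ by at least $m\tau^2/3$.

\emph{$F$ is bounded from below.} Suppose $N\ge T$, the other case being symmetric. Because $N\le\lambda^2$, the function $f(x)-N\log x$ is minimal at $x=N$. Hence
$$\sum_jf\left(\sigma_j(\widetilde Y)^2\right)\ge NT-NT\log N+N\log\det(\widetilde Y^\top\widetilde Y).$$
For each $l$, $\det(\widetilde Y^\top\widetilde Y)\ge\det(\widetilde Y_l)^2$, where $\widetilde Y_l$ is the submatrix with the same rows as $Y_l$. Each row belongs to exactly $T$ of these $N$ submatrices. Summing the logarithms over $l$ gives
$$N\log\det(\widetilde Y^\top\widetilde Y)\ge NT\log\underline\sigma^2-T\sum_i\log\widehat a_i^2-N\sum_t\log\widehat b_t^2.$$
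Thus $F\ge NT+NT\log(\underline\sigma^2/N)$. At the starting point, $F\le NT+NT\log(|Y|_2^2/(NT))$. Because $|Y|_2^2\le T|Y|_{\op}^2$, the difference between these two bounds is at most $2NT\log(|Y|_{\op}/\underline\sigma)$. This yields the bound on the number of updates.

\emph{Lower bound on $\underline\sigma$.} The determinant of $Y_l$ is a nonzero polynomial in independent variables without atoms, so it is almost surely nonzero. By Cramer's rule, each entry of $Y_l^{-1}$ is either zero or of the form $1/(Y_{it}-h)$, where $h$ depends only on the other entries of $Y$. With bounded densities, it exceeds $x$ in absolute value with probability at most $2\kappa/(x\min s_{it})$. Take $x=2\kappa n^4/\min s_{it}$ and use a union bound over at most $n^3$ entries. With probability at least $1-1/n$, we obtain $|Y_l^{-1}|_{\op}\le nx$ for all $l$.

\subsubsection*{Proof of Theorem \ref{scales}}
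In this proof, $K$, $c_\kappa$, and the constants in $O(\cdot)$ depend only on $\kappa$. We take $\tau_0$ as small as needed, in terms of $\kappa$ and $\varepsilon$ only. We can assume that $m$ exceeds a constant depending on $\kappa$ and $\tau$, and in particular that $\tau m\ge1$. Indeed, for smaller $m$ the statement is void if $C$ is large enough.

Write $\Gamma^\circ=\Gamma^l+\Gamma^d$, where $\Gamma^l$ is the part of the SVD with singular values larger than $\sqrt n$. Let $k=\rank(\Gamma^l)$ and $D=Z+\Gamma^d$, so that $Y^\circ=\Gamma^l+D$. We have $|\Gamma^d|_{\op}\le\sqrt n$ and $kn+|\Gamma^d|_2^2=\Phi\le\tau^3NT$. Hence
\begin{equation}\label{small}
k\lambda^2\le\tau^2NT,\qquad k\le\tau m,\qquad|\Gamma^d|_2^2\le\tau^3NT.
\end{equation}

\begin{lemma}\label{event}
With probability at least $1-Cne^{-cm}$, the following statements hold, together with those obtained by exchanging rows and columns.
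\begin{enumerate}[\textup{(}a\textup{)}]
\item $\max(|Z|_{\op},|D|_{\op})\le K\sqrt n$.
\item $|Z_{i\cdot}|_2^2\le(1+\tau)T$ for all $i$.
\item $\sum_{i\in I}\sum_tw_t(Z_{it}^2-S_{it})\le\tau^2NT$ for all sets $I$ of rows and all $w\in[0,1]^T$.
\item For $\gamma\in\{\tau,\tau^{1/7}\}$, all $i$, all sets $J$ of at least $(1-\gamma)T$ columns, and all $\nu$ in the row space of $\Gamma^l$,
$$\sum_{t\in J}(D_{it}+\nu_t)^2\ge(1-K\gamma^{1/3})T.$$
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} By \eqref{Sb}, the $Z_{it}$ are independent, centered, and sub-Gaussian with parameter $\kappa^2$. Their variances are $S_{it}$. By Theorem 4.4.5 in \cite{Ver}, $|Z|_{\op}=O(\sqrt n)$ with probability at least $1-2e^{-n}$, which gives (a).

By Bernstein's inequality (Theorem 2.8.1 in \cite{Ver}), a sum of at most $p$ distinct variables $Z_{it}^2-S_{it}$ exceeds $xp$ with probability at most $2\exp(-c_\kappa x^2p)$, for $x\in(0,1]$. With \eqref{sink} and a union bound, this gives (b). In (c), the left-hand side is linear in $w$, so it is enough to consider $w\in\{0,1\}^T$. The probability that (c) fails is then at most $2^{n+1}\exp(-c_\kappa\tau^4NT)$. This is at most $2e^{-n}$ for $m$ large, because $NT\ge mn/2$.

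For (d), fix $\gamma$, $i$, and $J$. Let $M$ be the orthogonal projector onto the vectors of $\mathbb{R}^T$ which are supported on $J$ and orthogonal to the row space of $\Gamma^l$. Set $d=M\Gamma^d_{i\cdot}$. For all $\nu$ in this row space,
$$\sum_{t\in J}(D_{it}+\nu_t)^2\ge|MD_{i\cdot}|_2^2=|MZ_{i\cdot}|_2^2+2d^\top Z_{i\cdot}+|d|_2^2.$$
The rank of $\mathrm{Id}-M$ is at most $\gamma T+k\le2\gamma T$. So, by \eqref{sink} and \eqref{Sb},
$$\mathbb{E}\left[|MZ_{i\cdot}|_2^2\right]=T-\sum_t(1-M_{tt})S_{it}\ge(1-2\kappa^2\gamma)T.$$
Let $x\in(0,1]$. By the Hanson-Wright inequality \cite{RV}, $|MZ_{i\cdot}|_2^2$ falls below its mean by more than $xT$ with probability at most $2\exp(-c_\kappa x^2T)$. Also, if $d\ne0$,
$$\mathbb{P}\left(2d^\top Z_{i\cdot}+|d|_2^2\le-xT\right)\le\exp\left(-\frac{(xT+|d|_2^2)^2}{8\kappa^4|d|_2^2}\right)\le\exp\left(-\frac{xT}{2\kappa^4}\right).$$
Take $x=K'\gamma^{1/3}$, where $K'$ depends only on $\kappa$ and is such that these two probabilities sum to at most $3\exp(-3\gamma^{2/3}T)$. We have $x\le1$ for $\tau_0$ small. The number of sets $J$ is at most $(e/\gamma)^{\gamma T}\le\exp(2\gamma^{2/3}T)$. A union bound over $i$ and $J$ shows that (d) holds for this $\gamma$ with probability at least $1-3N\exp(-\gamma^{2/3}T)$.\hfill$\Box$

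\medskip
Let $\mathcal{E}$ be the event of Lemma \ref{event}. The rest of the proof is deterministic. Fix a balanced pair and set
$$u_i=a_i/\widehat a_i,\qquad v_t=b_t/\widehat b_t,\qquad U=\diag(u_i),\qquad V=\diag(v_t).$$
Then $\widetilde Y=UY^\circ V$. Write $\overline u=\max_iu_i$ and $\overline v=\max_tv_t$. The next lemma is the maximum principle.

\begin{lemma}\label{maxp}
Let $\gamma\in\{\tau,\tau^{1/7}\}$ and $s>0$. If $v_t\ge s$ for at least $(1-\gamma)T$ columns, then $s\overline u\le1+O(\gamma^{1/3})$. If $u_i\ge s$ for at least $(1-\gamma)N$ rows, then $s\overline v\le1+O(\gamma^{1/3})$.
\end{lemma}

\noindent{\bf Proof.} By symmetry, it is enough to prove the first statement. Let $J=\{t:\ v_t\ge s\}$, choose $i$ such that $u_i=\overline u$, and define $h\in\mathbb{R}^N$ by $h_j=H_{ij}u_j/u_i$. Because $u_j\le u_i$ for all $j$, Proposition \ref{foc} (i) and \eqref{bal} give
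$$|h|_2\le|He_i|_2\le\sqrt{2T}/\lambda=\sqrt{2\tau T/n}.$$
By Lemma \ref{event} (a), $|D^\top h|_2\le K\sqrt{2\tau T}$. The identity $R=\widetilde Y-H\widetilde Y$ reads
$$R_{it}=\overline u\,v_t\left(D_{it}+\nu_t-(D^\top h)_t\right),\qquad\text{where }\nu=(\Gamma^l)^\top(e_i-h).$$
The vector $\nu$ belongs to the row space of $\Gamma^l$. Keeping only the columns in $J$ and using Lemma \ref{event} (d), we get
$$\sqrt{(1+\tau)T}\ge|R_{i\cdot}|_2\ge s\overline u\sqrt T\left(\sqrt{1-K\gamma^{1/3}}-K\sqrt{2\tau}\right).$$
The result follows because $\tau\le\gamma$.\hfill$\Box$

\medskip
\noindent\emph{Step 1: most $v_t$ are close to $\overline v$.} Let $I$ be a set of $\lfloor\tau N\rfloor$ rows with the smallest values of $u_i$, and let $s=\max_{i\in I}u_i$. We have $|I|\ge\tau N/2$. The rows outside $I$ satisfy $u_i\ge s$, so Lemma \ref{maxp} gives
\begin{equation}\label{s1}
s\overline v\le1+O(\tau^{1/3}).
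\end{equation}
Set $w_t=v_t^2/\overline v^2\in(0,1]$ and $x=T^{-1}\sum_t(1-w_t)$. By \eqref{sink} and \eqref{Sb}, $\sum_tw_tS_{it}\le T(1-x/\kappa^2)$ for all $i$. Because $\tau^2NT\le2\tau|I|T$, Lemma \ref{event} (c) yields
$$\sum_{i\in I}\sum_tw_tZ_{it}^2\le|I|T\left(1-x/\kappa^2+2\tau\right).$$
By \eqref{small}, $|\Gamma^d|_2^2\le2\tau^2|I|T$. The triangle inequality then gives
\begin{equation}\label{s2}
\sum_{i\in I}\sum_tw_tD_{it}^2\le|I|T\left(1-x/\kappa^2+O(\tau)\right).
\end{equation}
We now apply Proposition \ref{foc} (ii) with $G=U\Gamma^lV$ and $G'=UDV$. With \eqref{bal} and \eqref{small}, we obtain
$$(1-\tau)|I|T\le2\tau|I|T+(s\overline v)^2\sum_{i\in I}\sum_tw_tD_{it}^2.$$
Combining this with \eqref{s1} and \eqref{s2}, we get
$$1-3\tau\le\left(1+O(\tau^{1/3})\right)\left(1-x/\kappa^2+O(\tau)\right),$$
hence $x=O(\tau^{1/3})$. By Markov's inequality, the number of columns with $w_t<1-\tau^{1/6}$ is $O(\tau^{1/6})T$. This is at most $\tau^{1/7}T$ for $\tau_0$ small.

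\medskip
\noindent\emph{Step 2: proof of (i).} By Step 1, Lemma \ref{maxp} applies with $\gamma=\tau^{1/7}$ and $s=\overline v(1-\tau^{1/6})^{1/2}$. It gives
\begin{equation}\label{up}
\overline u\,\overline v\le1+O(\tau^{1/21}).
\end{equation}
The right-hand side is at most $1+\varepsilon$ for $\tau_0$ small.

\medskip
\noindent\emph{Step 3: proof of (ii).} By (i) and Lemma \ref{event} (a), for $\tau_0$ small,
\begin{equation}\label{dom}
\max\left(|UZV|_{\op},|UDV|_{\op}\right)\le\tfrac32K\sqrt n\le\lambda.
\end{equation}
Let $\Delta=U(\widehat\Gamma-\Gamma)^\circ V$. Then $\Delta=UZV-R=(\widetilde Y-R-U\Gamma^lV)-U\Gamma^dV$. By Proposition \ref{foc} (iv),
\begin{equation}\label{Delta}
\rank(\widehat\Gamma)\le k,\qquad|\Delta|_2^2\le16k\lambda^2+\tfrac92|\Gamma^d|_2^2\le16\Phi/\tau.
\end{equation}
Define $\mathcal{I}=\{i:\ |\Delta_{i\cdot}|_2^2>\tau T\}$ and $\mathcal{J}=\{t:\ |\Delta_{\cdot t}|_2^2>\tau N\}$. By \eqref{Delta}, $T|\mathcal{I}|+N|\mathcal{J}|\le32\Phi/\tau^2$. For $i\notin\mathcal{I}$, \eqref{bal} and Lemma \ref{event} (b) give
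$$\sqrt{(1-\tau)T}\le|R_{i\cdot}|_2\le u_i\overline v\sqrt{(1+\tau)T}+\sqrt{\tau T},$$
so $u_i\overline v\ge1-O(\sqrt\tau)$. In the same way, $\overline uv_t\ge1-O(\sqrt\tau)$ for $t\notin\mathcal{J}$. With \eqref{up}, we obtain
\begin{equation}\label{down}
u_iv_t=\frac{(u_i\overline v)(\overline uv_t)}{\overline u\,\overline v}\ge1-O(\tau^{1/21}),
\end{equation}
and the right-hand side is at least $1-\varepsilon$ for $\tau_0$ small.

\medskip
\noindent\emph{Step 4: proof of (iii).} We can assume $\Gamma\ne0$, since otherwise (ii) gives the result. Choose $i$ such that $u_i$ is minimal. Taking maxima over the nonzero vectors $z$ in the column space of $\Gamma^\circ$, we have
$$|P_c(U\Gamma^\circ V)e_i|_2^2=\max_z\frac{u_i^2z_i^2}{\sum_ju_j^2z_j^2}\le\max_z\frac{z_i^2}{|z|_2^2}=|P_c(\Gamma^\circ)e_i|_2^2\le\frac{\tau^3T}{n}.$$
Apply Proposition \ref{foc} (iii) with $G=U\Gamma^\circ V$ and $G'=UZV$. By \eqref{dom} and Lemma \ref{event} (b),
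$$\sqrt{(1-\tau)T}\le u_i\overline v\sqrt{(1+\tau)T}+2\tau\sqrt T.$$
Hence $\overline v\min_ju_j\ge1-O(\tau)$. By symmetry, $\overline u\min_tv_t\ge1-O(\tau)$. So \eqref{down} holds for all $i$ and $t$.

\subsubsection*{Proof of Theorem \ref{oracle}}
If $\Phi>\tau^3NT$, \eqref{main} holds because its left-hand side is at most $NT$. Otherwise, we work on the event $\mathcal{E}$ with $\varepsilon=1/2$. The bound on the rank follows from \eqref{Delta} and $k\le\rank(\Gamma)$. For $i\notin\mathcal{I}$ and $t\notin\mathcal{J}$, Theorem \ref{scales} (ii) and \eqref{Sb} give
$$\frac{(\widehat\Gamma_{it}-\Gamma_{it})^2}{s_{it}^2}=\frac{\Delta_{it}^2}{u_i^2v_t^2S_{it}}\le4\kappa^2\Delta_{it}^2.$$
So \eqref{main2} follows from \eqref{Delta}. If $\mu\le\tau^3$, the same bound holds for all entries by Theorem \ref{scales} (iii). In general, the remaining entries contribute at most $T|\mathcal{I}|+N|\mathcal{J}|$ to \eqref{main}. The total is at most $(64\kappa^2/\tau+32/\tau^2)\Phi$, which is at most $\Phi/\tau^3$ after decreasing $\tau_0$ if necessary.

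\subsubsection*{Proof of Proposition \ref{lower}}
For (i), suppose $N\ge T$. Draw the entries of the first $r$ columns of $\Gamma$ independently and uniformly from $\{-1,1\}$, and set the others to zero. The capped loss of such an entry equals one whenever $\widehat\Gamma_{it}$ does not have the sign of $\Gamma_{it}$. For any estimator, this has probability at least $\mathbb{P}(\mathcal{N}(0,1)>1)>2/13$. The average risk is therefore at least $2rN/13\ge rn/13$.

For (ii), let $\rho$ be a bound on the risk. Fix $i$ and $\delta\in(0,1)$. Take $a_i=\delta$, $a_j=1$ for $j\ne i$, and $\Gamma=e_ig^\top$, where $g$ has independent $\mathcal{N}(0,1-\delta^2)$ entries. The marginal law of $Y$ is that of a standard Gaussian matrix, whatever $\delta$, and $\mathbb{E}[g|Y]=(1-\delta^2)Y_{i\cdot}$. Under this law,
$$\mathbb{E}\left[\left|\widehat\Gamma_{i\cdot}-(1-\delta^2)Y_{i\cdot}\right|_2^2\right]\le\mathbb{E}\left[\left|\widehat\Gamma_{i\cdot}-g\right|_2^2\right]\le\delta^2\rho.$$
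Letting $\delta\to0$ gives $\widehat\Gamma_{i\cdot}=Y_{i\cdot}$ almost everywhere.

\subsubsection*{Proof of Corollary \ref{sv}}
We have $\widetilde Y=UY^\circ V$, hence
$$\left(\min_{i,t}u_iv_t\right)\sigma_j(Y^\circ)\le\sigma_j(\widetilde Y)\le\left(\max_{i,t}u_iv_t\right)\sigma_j(Y^\circ).$$
We conclude by Theorem \ref{scales} and the fact that $\sigma_j(Y^\circ)\le|Z|_{\op}$ for $j>\rank(\Gamma)$.

\subsubsection*{Proof of Theorem \ref{second}}
We have to bound $|U^{-1}\eta(UY^\circ V)V^{-1}-\eta(Y^\circ)|_2$. This quantity is unchanged if $U$ is multiplied and $V$ is divided by the same positive number, so we can assume $\overline v=1$. By Theorem \ref{scales}, all $u_i$ and $v_t$ then belong to $[(1-\varepsilon)/(1+\varepsilon),1+\varepsilon]$. Extend $\eta$ to an odd function on $\mathbb{R}$ and define, for $s\in[0,1]$,
$$\Lambda=\begin{pmatrix}\log U&0\\0&\log V\end{pmatrix},\qquad
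\mathcal{Y}_s=e^{s\Lambda}\begin{pmatrix}0&Y^\circ\\(Y^\circ)^\top&0\end{pmatrix}e^{s\Lambda},\qquad
\mathcal{K}_s=e^{-s\Lambda}\eta(\mathcal{Y}_s)e^{-s\Lambda}.$$
Here $\eta$ is applied to the eigenvalues of the symmetric matrix $\mathcal{Y}_s$. We have $|\Lambda|_{\op}\le3\varepsilon$ and $|e^{-s\Lambda}|_{\op}\le3$. The quantity to bound is $|\mathcal{K}_1-\mathcal{K}_0|_2/\sqrt2$.

Fix $s$ and work in an orthonormal basis of eigenvectors of $\mathcal{Y}_s$, with eigenvalues $x_j$. The derivative of $\mathcal{Y}_s$ is $\Lambda\mathcal{Y}_s+\mathcal{Y}_s\Lambda$, whose entries are $(x_j+x_l)\Lambda_{jl}$. By the Daleckii-Krein formula (Theorem V.3.3 in \cite{Bhatia}), the derivative of $\eta(\mathcal{Y}_s)$ is obtained by multiplying these entries by the divided differences of $\eta$. Hence $\partial_s\mathcal{K}_s=e^{-s\Lambda}\Omega e^{-s\Lambda}$, where $\Omega_{jl}=\psi(x_j,x_l)\Lambda_{jl}$ and
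$$\psi(x,y)=(x+y)\frac{\eta(x)-\eta(y)}{x-y}-\eta(x)-\eta(y)=2\,\frac{y\eta(x)-x\eta(y)}{x-y}.$$
On the diagonal, $\psi(x,x)=2(x\eta'(x)-\eta(x))$.

We claim that $|\psi|\le2L\sqrt n$. This is clear if $x=y$, and $\psi(x,y)=0$ if $xy=0$. The function $\varphi(z)=z\eta(1/z)$ is even, and $|\varphi'(z)|\le L\sqrt n$ for $z>0$ by assumption. So it is $L\sqrt n$-Lipschitz on $\mathbb{R}\setminus\{0\}$. For distinct nonzero $x$ and $y$, the claim follows from
$$|\psi(x,y)|=2\,\frac{|\varphi(1/x)-\varphi(1/y)|}{|1/x-1/y|}.$$

Moreover, $\psi(x,y)=0$ if $|x|\le\theta$ and $|y|\le\theta$. Because $U^s\Gamma^\circ V^s$ has rank $r$ and $|U^sZV^s|_{\op}\le(1+\varepsilon)|Z|_{\op}\le\theta$, at most $2r$ eigenvalues of $\mathcal{Y}_s$ exceed $\theta$ in absolute value. The nonzero entries of $\Omega$ therefore lie in at most $2r$ rows and $2r$ columns. Each row and each column of $\Lambda$ has norm at most $3\varepsilon$ in this basis, so
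$$|\Omega|_2\le2L\sqrt n\,\sqrt{4r}\,3\varepsilon=12L\varepsilon\sqrt{rn}.$$
Thus $|\partial_s\mathcal{K}_s|_2\le108L\varepsilon\sqrt{rn}$. Integrating over $s$ and using $108/\sqrt2\le80$ gives the result.

\end{document}
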